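\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Proof}{\noindent{\bf Proof:} }
\newcommand{\Example}{\medskip\noindent{\bf Example:} }
\newcommand{\qed}{\hfill$\square$\medskip}

\title{Minimal Uncertainty at Fixed Entanglement for the PQ-deformed Supersymmetric Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the least coordinate-momentum uncertainty compatible with a given amount of fermion-boson entanglement in the $pq$-deformed supersymmetric oscillator. For $p+q\ge2$, every pure or mixed state with concurrence $C$ satisfies $\Delta X\Delta P\ge\frac12+\frac{p+q}{4}(1-\sqrt{1-C^2})$. The bound is attained for every $C$, and the condition $p+q\ge2$ is necessary for it to hold in all states. For nontrivial deformations we determine all pure states attaining it. They include at least one of the two reference states of Pashaev and Kocak, and no super-coherent state of nonzero amplitude. The result follows from a stronger form of the Schr\"odinger--Robertson relation, which involves the eigenvalues of the density matrix and is sharp for every spectrum and every deformed oscillator with a convex structure function. The symmetric and non-symmetric $q$-oscillators, the Tamm--Dancoff oscillator and the Fibonacci divisor hierarchy are treated as examples.
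\end{abstract}

\section{Introduction}

Oscillators with two deformation parameters go back to \cite{CJ}, \cite{A}, and super-coherent states to \cite{AZ}. Fermion-boson entanglement in such states was studied for the undeformed oscillator in \cite{PA} and for the Golden hierarchy in \cite{P24}. For general $p$ and $q$, Pashaev and Kocak \cite{PK} calculated the concurrence of two families of super-coherent states. They also obtained the uncertainty product for the two entangled states of zero amplitude, and interpreted its non-minimal value as a sign of entanglement. More recently, the bosonic sector of the ${\cal R}(p,q)$ super-coherent states was shown to saturate the Robertson relation \cite{L}. These results concern particular states. They leave open how much uncertainty a given entanglement requires.

For canonical variables the answer is contained in the bound $\Delta x\Delta p\ge\sum_n\lambda_n(n+\frac12)$, where $\lambda_0\ge\lambda_1\ge\dots$ are the eigenvalues of the state. It was developed by Bastiaans \cite{B} and by Dodonov and Man'ko; see \cite{D02}, \cite{K} and the survey \cite{D26}. Its proof uses the fact that displacement and squeezing preserve the oscillator spectrum, and this fails after deformation. For other observables, it is known in several cases that entangled states cannot saturate the Robertson relation \cite{HQS}. The recent spectral bounds for arbitrary observables in \cite{Y} depend on the two smallest eigenvalues of the state, which vanish for the bosonic part of a pure fermion-boson state.

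In this paper we obtain the sharp bound for deformed oscillators, over all states and for every spectrum (Theorems \ref{general} and \ref{pq}). It gives the exact minimal uncertainty at each concurrence for $p+q\ge2$ (Theorem \ref{main}), and Theorem \ref{below} shows that this range is optimal. The main step is Proposition \ref{levels}, which says that displacement and squeezing cannot lower the levels of a convex deformed oscillator.

\section{The $pq$-Quantum Numbers}

We write
\begin{equation}
[n]=[n]_{p,q}=\frac{p^n-q^n}{p-q},\qquad d_n=[n+1]-[n],
\end{equation}
with $[n]_{q,q}=nq^{n-1}$. The parameters are real and $p+q>0$. For real parameters this is exactly the condition that $[n]>0$ for all $n\ge1$. From $[n+1]=p[n]+q^n$ we have
\begin{equation}
d_n=(p-1)[n]+q^n. \label{dn}
\end{equation}
Two constants will be used:
\begin{equation}
r=\max(p,q),\qquad \gamma=\min(p+q-2,\;r-1).
\end{equation}

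\begin{proposition}\label{convex}
Let $p+q\ge2$. Then $\gamma\ge0$, and the sequence $h_n=d_n-\gamma[n]$ is nondecreasing with $h_0=1$. Consequently $1=d_0\le d_1\le\dots$. If $(p,q)\ne(1,1)$, then $d_n<d_{n+1}$ for all $n\ge1$.
\end{proposition}

\Proof By symmetry let $p\ge q$, so that $p\ge1$. If $q\ge1$, then $\gamma=p-1$ and $h_n=q^n$. If $q<1$, then $\gamma=p+q-2$ and $h_n=(1-q)[n]+q^n$, so (\ref{dn}) gives
$$h_{n+1}-h_n=(1-q)(p-1)[n]\ge0.$$
In both cases $d_n\ge h_n\ge1$, and $d_{n+1}-d_n=\gamma d_n+h_{n+1}-h_n\ge0$. The last inequality is strict if $\gamma>0$. If $\gamma=0$ and $(p,q)\ne(1,1)$, then $q<1<p$, and it is strict for $n\ge1$. \qed

\section{The Deformed Quantum Oscillator}

In this section the structure function $[n]$ may be any sequence with $[0]=0$ and $[n]>0$ for $n\ge1$. On the Fock basis,
\begin{equation}
a\ket n=\sqrt{[n]}\,\ket{n-1},\qquad a^\dagger\ket n=\sqrt{[n+1]}\,\ket{n+1},\qquad N\ket n=n\ket n.
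\end{equation}
The commutator $D=[a,a^\dagger]$ is diagonal, with $D\ket n=d_n\ket n$. In units $\hbar=m=\omega=1$,
\begin{equation}
X=\frac{a^\dagger+a}{\sqrt2},\qquad P=i\,\frac{a^\dagger-a}{\sqrt2},\qquad [X,P]=iD.
\end{equation}
These operators act on the space ${\cal D}$ of vectors for which the norm
$$\left(\|\psi\|^2+\|a\psi\|^2+\|a^\dagger\psi\|^2\right)^{1/2}$$
is finite. Finite combinations of Fock states are dense in ${\cal D}$.

A density matrix is written as
\begin{equation}
\rho=\sum_{n\ge0}\lambda_n\ket{\psi_n}\bra{\psi_n},\qquad \lambda_0\ge\lambda_1\ge\dots\ge0,
\end{equation}
with orthonormal $\psi_n$. Terms with $\lambda_n=0$ are omitted from all sums. Throughout the paper, states have finite energy, $\sum_n\lambda_n(\|a\psi_n\|^2+\|a^\dagger\psi_n\|^2)<\infty$, and second moments are understood as quadratic forms on ${\cal D}$. With $\sigma$ the symmetrized covariance matrix of $(X,P)$, we put
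\begin{equation}
U(\rho)=\sqrt{\det\sigma}\le\Delta X\Delta P.
\end{equation}
The Schr\"odinger--Robertson relation reads $U\ge\frac12|\av D|$.

\subsection{Displaced and squeezed operators}

Let ${\cal B}$ be the set of operators
\begin{equation}
b=\mu a+\nu a^\dagger-z,\qquad \mu,\nu,z\in\mathbb C,\qquad |\mu|^2-|\nu|^2=1.
\end{equation}
On finite combinations of Fock states $[b,b^\dagger]=D$. By density,
\begin{equation}
\|b^\dagger\psi\|^2-\|b\psi\|^2=\bra\psi D\ket\psi,\qquad\psi\in{\cal D}. \label{comm}
\end{equation}
The following variational formula is the usual starting point in the canonical case \cite{D02}, \cite{K}.

\begin{proposition}\label{var}
For every state,
\begin{equation}
U(\rho)=\frac12\inf_{b\in{\cal B}}\av{b^\dagger b+bb^\dagger}
=\frac12\av D+\inf_{b\in{\cal B}}\sum_n\lambda_n\|b\psi_n\|^2. \label{varformula}
\end{equation}
The infimum is attained if $U>0$, and $U$ is a concave function of $\rho$.
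\end{proposition}

\Proof The elements of ${\cal B}$ are exactly the operators $(X'-x+i(P'-y))/\sqrt2$, where $x,y$ are real and $(X',P')^T=S(X,P)^T$ with $S\in SL(2,\mathbb R)$. For such an operator,
$$\av{b^\dagger b+bb^\dagger}=\av{(X'-x)^2+(P'-y)^2}.$$
The minimum over $x,y$ is ${\rm tr}\,(S\sigma S^T)$. Its infimum over $S$ is $2\sqrt{\det\sigma}$, attained at $S=(\det\sigma)^{1/4}\sigma^{-1/2}$ if $\det\sigma>0$. The second form follows from (\ref{comm}). An infimum of linear functions of $\rho$ is concave. \qed

\subsection{The level inequality}

Assume that $d_n\ge0$ for all $n$. Put $\Phi_0=0$ and
\begin{equation}
\Phi_k=\inf\{d_{n_1}+\dots+d_{n_k}:\ n_1<\dots<n_k\}.
\end{equation}
We call the structure function \emph{convex} if $d_n$ is nondecreasing. In that case $\Phi_k=[k]$.

We need two facts about Hermitian matrices \cite[Section 4.3]{HJ}, with eigenvalues $e_0\le e_1\le\dots$ in increasing order.
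\begin{itemize}
\item Interlacing: $e_j(H+R)\le e_{j+1}(H)$ if $R\ge0$ has rank one.
\item Ky Fan's principle: the sum of the $k$ lowest eigenvalues of $H$ is the minimum of $\sum_{j<k}\bra{\psi_j}H\ket{\psi_j}$ over orthonormal vectors. In particular, this sum is superadditive in $H$.
\end{itemize}

\begin{proposition}\label{levels}
If $d_n\ge0$ for all $n$, then for every $b\in{\cal B}$ and all orthonormal $\psi_0,\dots,\psi_{k-1}\in{\cal D}$,
\begin{equation}
\sum_{j<k}\|b\psi_j\|^2\ge\sum_{j<k}\Phi_j. \label{levelsum}
\end{equation}
\end{proposition}

\Proof Let $V$ be the span of $\ket0,\dots,\ket M$, and let $B$ and $D_V$ be the compressions of $b$ and $D$ to $V$. For $\psi\in V$ with last coefficient $c_M=\av{M|\psi}$,
\begin{align}
\|b\psi\|^2&=\|B\psi\|^2+|\nu|^2\,[M+1]\,|c_M|^2,\label{bB}\\
\|b^\dagger\psi\|^2&=\|B^\dagger\psi\|^2+|\mu|^2\,[M+1]\,|c_M|^2.\nonumber
\end{align}
Subtracting and using (\ref{comm}), we obtain the matrix identity
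\begin{equation}
BB^\dagger+[M+1]\,\ket M\bra M=B^\dagger B+D_V. \label{key}
\end{equation}
The matrices $B^\dagger B$ and $BB^\dagger$ have the same eigenvalues $0\le m_0\le\dots\le m_M$. For $1\le l\le M$, consider the sum of the $l$ lowest eigenvalues of (\ref{key}). Interlacing on the left side bounds it from above, and Ky Fan's principle on the right side bounds it from below:
$$m_1+\dots+m_l\ \ge\ m_0+\dots+m_{l-1}+\Phi_l.$$
Hence
\begin{equation}
m_l\ge m_0+\Phi_l\ge\Phi_l.
\end{equation}
By (\ref{bB}) and Ky Fan's principle, (\ref{levelsum}) holds for orthonormal vectors in $V$.

For general vectors, project $\psi_0,\dots,\psi_{k-1}$ onto $V$, apply the Gram--Schmidt process and let $M\to\infty$. The resulting vectors converge to the $\psi_j$ in ${\cal D}$. Since $b$ is continuous from ${\cal D}$ to the Fock space, the inequality passes to the limit. \qed

The isospectrality of $B^\dagger B$ and $BB^\dagger$ is the basic device of supersymmetric quantum mechanics. For the non-symmetric $q$-oscillator it was used with shape invariance in \cite{QT} to solve quadratic Hamiltonians exactly. A truncation with a rank-one defect appears, at the level of traces, in Voiculescu's proof \cite{V} of the Berger--Shaw inequality \cite{BS}. Here the two ideas are combined to bound each level, without shape invariance.

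\section{Coordinate-Momentum Uncertainty Relations}

We pass from projections to density matrices by summation by parts, as in \cite{B}. Let $\Pi_k$ be the projection onto $\psi_0,\dots,\psi_{k-1}$, and let $w_k=\lambda_{k-1}-\lambda_k\ge0$. Then
\begin{equation}
\rho=\sum_{k\ge1}w_k\Pi_k,\qquad \sum_{k\ge1}w_k\sum_{n<k}c_n=\sum_n\lambda_nc_n\quad\text{for } c_n\ge0. \label{abel}
\end{equation}
Suppose in addition that $c_n$ is nondecreasing, and put $\pi_n=\bra n\Pi_k\ket n$. Since $0\le\pi_n\le1$ and $\sum_n\pi_n=k$,
\begin{equation}
\sum_nc_n\pi_n-\sum_{n<k}c_n=\sum_{n\ge k}(c_n-c_{k-1})\pi_n+\sum_{n<k}(c_{k-1}-c_n)(1-\pi_n)\ge0. \label{gap}
\end{equation}
Together with (\ref{abel}), this gives
\begin{equation}
\sum_nc_n\bra n\rho\ket n\ge\sum_n\lambda_nc_n. \label{rearr}
\end{equation}

\begin{theorem}\label{general}
For any deformed oscillator with $d_n\ge0$, every state satisfies
\begin{equation}
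\Delta X\Delta P\ge U(\rho)\ge\frac12\av D+\sum_n\lambda_n\Phi_n. \label{SR}
\end{equation}
If the structure function is convex, then
\begin{equation}
\Delta X\Delta P\ge U(\rho)\ge\frac12\sum_n\lambda_n\left([n]+[n+1]\right). \label{spec}
\end{equation}
In the convex case, for every spectrum with a finite right side in (\ref{spec}), all these inequalities become equalities for
$$\rho_\lambda=\sum_n\lambda_n\ket n\bra n.$$
\end{theorem}

\Proof Multiply (\ref{levelsum}) by $w_k$ and sum over $k$. By (\ref{abel}),
\begin{equation}
\sum_n\lambda_n\|b\psi_n\|^2\ge\sum_n\lambda_n\Phi_n,\qquad b\in{\cal B}. \label{weighted}
\end{equation}
Now (\ref{varformula}) gives (\ref{SR}). In the convex case $\Phi_n=[n]$, and $\av D\ge\sum_n\lambda_nd_n$ by (\ref{rearr}). Since $d_n+2[n]=[n]+[n+1]$, we get (\ref{spec}). In the state $\rho_\lambda$ we have $\av a=\av{a^2}=0$, so $\sigma$ is the identity matrix multiplied by the right side of (\ref{spec}). \qed

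The last term in (\ref{SR}) is the improvement over the Schr\"odinger--Robertson relation. For $[n]=n$, inequality (\ref{spec}) is the canonical bound quoted in the Introduction. For the $pq$-oscillator it can be strengthened by a term containing the mean values, $|\av a|^2=\frac12(\av X^2+\av P^2)$.

\begin{theorem}\label{pq}
Let $[n]=[n]_{p,q}$ with $p+q\ge2$. Then every state satisfies
\begin{equation}
\Delta X\Delta P\ge U(\rho)\ge\frac12\sum_n\lambda_n\left([n]+[n+1]\right)+\frac\gamma2|\av a|^2, \label{refined}
\end{equation}
and $\gamma$ cannot be replaced by a larger constant. If $(p,q)\ne(1,1)$, then $\rho_\lambda$ is the only state with spectrum $(\lambda_n)$ for which $U(\rho)$ equals the right side of (\ref{spec}).
\end{theorem}

\Proof \emph{The inequality.} By Proposition \ref{convex}, the structure function is convex. Taking $b=a-\av a$ in (\ref{weighted}) gives
$$\av{a^\dagger a}\ge|\av a|^2+\sum_n\lambda_n[n].$$
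We use $d_n=\gamma[n]+h_n$ and apply (\ref{rearr}) to $h_n$:
$$\av D\ge\gamma\av{a^\dagger a}+\sum_n\lambda_nh_n\ge\gamma|\av a|^2+\sum_n\lambda_nd_n.$$
Substitution in (\ref{SR}) proves (\ref{refined}).

\emph{The constant.} Let $p\ge q$, and take the normalized coherent state proportional to $\sum_nz^n\ket n/\sqrt{[n]!}$. It is annihilated by $a-z$, and $\Delta X\Delta P=U=\frac12\av D$. By (\ref{dn}),
$$\frac{2U-1}{|z|^2}=p-1+\frac{\av{q^N}-1}{|z|^2}.$$
As $z\to0$ we have $\av{q^N}=1+(q-1)|z|^2+O(|z|^4)$, so the limit is $p+q-2$. Since $q^n/[n]\to0$, for every $\varepsilon>0$ there is a constant $K$ with $|q^n|\le\varepsilon[n]+K$ for all $n$. Thus $|\av{q^N}|\le\varepsilon|z|^2+K$, and the limit as $|z|\to\infty$ is $p-1$. An admissible constant cannot exceed either limit.

\emph{Uniqueness.} Suppose that $U$ equals the right side of (\ref{spec}). Then $U>0$, so some $b\in{\cal B}$ attains the infimum in (\ref{varformula}). For each $k$ with $w_k>0$, equality must hold in (\ref{levelsum}) for this $b$, and in (\ref{gap}) for $c_n=d_n$.

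If $k\ge2$, then $d_n>d_{k-1}$ for all $n\ge k$ by Proposition \ref{convex}. Hence $\pi_n=0$ for $n\ge k$, and $\Pi_k=\sum_{n<k}\ket n\bra n$.

If $k=1$, the same argument shows that $\psi_0$ lies in the span of $\ket0$ and $\ket1$, while (\ref{levelsum}) gives $b\psi_0=0$. Let $\ket j$ be the highest Fock state present in $\psi_0$. The $\ket{j+1}$ component of $b\psi_0=0$ gives $\nu=0$, and then the $\ket j$ component gives $z=0$. So $a\psi_0=0$ and $\Pi_1=\ket0\bra0$.

By (\ref{abel}), $\rho=\rho_\lambda$. \qed

For $p=q=1$ all displaced copies of $\rho_\lambda$ are also minimizers. Every other deformation with $p+q\ge2$ removes this degeneracy.

\begin{corollary}
Let $p+q\ge2$, $H=\frac12(a^\dagger a+aa^\dagger)$ and $Z(\beta)={\rm Tr}\,e^{-\beta H}$. A state with von Neumann entropy $S$ satisfies
\begin{equation}
\Delta X\Delta P\ge\frac{S-\ln Z(\beta)}{\beta}\qquad\text{for all }\beta>0,
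\end{equation}
with equality for the thermal state $e^{-\beta H}/Z(\beta)$.
\end{corollary}

\Proof The sum $Z(\beta)$ converges because $[n]\ge n$. The right side of (\ref{spec}) is ${\rm Tr}\,\rho_\lambda H$, and $\rho_\lambda$ has entropy $S$. The claim is then the Gibbs inequality $\beta\,{\rm Tr}\,\rho_\lambda H-S\ge-\ln Z(\beta)$. The thermal state has the form $\rho_\lambda$ and saturates both inequalities. \qed

\section{Entanglement and Uncertainty for the Supersymmetric Oscillator}

A pure fermion-boson state has the form $\Psi=\ket0_f\otimes\chi_0+\ket1_f\otimes\chi_1$. As in \cite{PK}, the operators $X$ and $P$ act on the bosonic factor, and the concurrence is
$$C=2\sqrt{\det\left(\av{\chi_i|\chi_j}\right)}.$$
The bosonic density matrix has at most two nonzero eigenvalues, which are those of this Gram matrix:
\begin{equation}
\lambda_0=\frac{1+\sqrt{1-C^2}}2,\qquad\lambda_1=\frac{1-\sqrt{1-C^2}}2. \label{schmidt}
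\end{equation}
For a mixed state, $C$ is the infimum of the average concurrence over decompositions into pure states \cite{W}. We define
\begin{equation}
G(C)=\frac{1+(p+q)\lambda_1}{2}=\frac12+\frac{p+q}4\left(1-\sqrt{1-C^2}\right).
\end{equation}

\begin{theorem}\label{main}
Let $p+q\ge2$. Every fermion-boson state, pure or mixed, satisfies
\begin{equation}
\Delta X\Delta P\ge G(C)+\frac\gamma2|\av a|^2. \label{mainineq}
\end{equation}
For every $C\in[0,1]$, the value $\Delta X\Delta P=G(C)$ is attained by
\begin{equation}
\Psi=\sqrt{\lambda_0}\,f_0\otimes\ket0+\sqrt{\lambda_1}\,f_1\otimes\ket1, \label{minimizers}
\end{equation}
where $f_0,f_1$ is any orthonormal fermionic basis. If $(p,q)\ne(1,1)$, no other pure state with concurrence $C$ attains it.
\end{theorem}

\Proof Since $[1]=1$ and $[2]=p+q$, the right side of (\ref{spec}) for the spectrum (\ref{schmidt}) is
$$\tfrac12\left(\lambda_0+\lambda_1(1+p+q)\right)=G(C).$$
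The states (\ref{minimizers}) are exactly the purifications of $\rho_\lambda$. Thus all statements about pure states follow from Theorems \ref{general} and \ref{pq}.

For a mixture of pure states $\Psi_i$ with probabilities $t_i$, concavity of $U$ gives
$$U\ge\sum_it_i\left(G(C_i)+\frac\gamma2|\av a_i|^2\right)\ge G\Big(\sum_it_iC_i\Big)+\frac\gamma2|\av a|^2,$$
because $G$ is convex. As $G$ is also increasing, (\ref{mainineq}) follows. \qed

In particular, maximal entanglement requires $\Delta X\Delta P\ge\frac12+\frac{p+q}4$. Below this value, bosonic measurements alone bound the entanglement:
\begin{equation}
C\le2\sqrt{\epsilon(1-\epsilon)},\qquad\epsilon=\frac{2\Delta X\Delta P-1}{p+q}.
\end{equation}

\Example Non-symmetric $q$-oscillator, $p=1$ and $q\ge1$:
$$\Delta X\Delta P\ge\frac12+\frac{1+q}4\left(1-\sqrt{1-C^2}\right)+\frac{q-1}2|\av a|^2.$$
At $C=0$, all separable coherent states saturate this inequality.

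\Example The symmetric $q$-oscillator, $p=1/q$, is covered for all $q>0$. The Tamm--Dancoff oscillator, $p=q$, is covered for $q\ge1$. The fermionic numbers, $p=-1/q$, are covered for $q\ge1+\sqrt2$.

\Example Fibonacci divisors, $p=\varphi^k$ and $q=(-1/\varphi)^k$, with $\varphi$ the Golden ratio. Here $p+q$ is the Lucas number $L_k$, and for all $k\ge2$,
$$\min\Delta X\Delta P=\frac12+\frac{L_k}4\left(1-\sqrt{1-C^2}\right).$$

\subsection{The $pq$-deformed super-coherent states}

The super-coherent states of \cite{PK} are the eigenvectors, with eigenvalue $\alpha$, of
\begin{equation}
A=\begin{pmatrix}p\,a&-1\\0&q\,a\end{pmatrix}\qquad\text{or}\qquad A^T=\begin{pmatrix}p\,a&0\\-1&q\,a\end{pmatrix}.
\end{equation}
The two reference states with $\alpha=0$ are
\begin{equation}
\ket{0,L}=\frac1{\sqrt{1+p^2}}\begin{pmatrix}\ket1\\p\ket0\end{pmatrix},\qquad
\ket{0,B}=\frac1{\sqrt{1+q^2}}\begin{pmatrix}q\ket0\\\ket1\end{pmatrix}.
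\end{equation}

\begin{corollary}
Let $p+q\ge2$ and $(p,q)\ne(1,1)$.
\begin{enumerate}
\item The state $\ket{0,L}$ minimizes $\Delta X\Delta P$ among all states with the same concurrence if and only if $|p|\ge1$. The same holds for $\ket{0,B}$ if and only if $|q|\ge1$. At least one of these conditions is satisfied.
\item Every super-coherent state with $\alpha\ne0$ has $\Delta X\Delta P>G(C)$.
\item Every super-coherent state with $|\alpha|\ge1$ satisfies
$$\Delta X\Delta P\ge1-\frac12\sqrt{1-C^2}+\frac{\gamma}{2r^2}\,(|\alpha|-1)^2.$$
\end{enumerate}
\end{corollary}

\Proof The bosonic density matrix of $\ket{0,L}$ is $(p^2\ket0\bra0+\ket1\bra1)/(1+p^2)$. It equals $\rho_\lambda$ exactly when $|p|\ge1$. The argument for $\ket{0,B}$ is the same.

The states (\ref{minimizers}) lie in $\mathbb C^2\otimes{\rm span}\{\ket0,\ket1\}$. This subspace is invariant under $A$ and $A^T$. Both are block triangular on it with nilpotent diagonal blocks, so their only eigenvalue there is zero. This proves the second statement.

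Finally, $\max(|p|,|q|)=r$, and the eigenvalue equation gives $|\alpha|\le r\av{a^\dagger a}^{1/2}+1$. By Proposition \ref{convex}, $\av D\ge1+\gamma\av{a^\dagger a}$. Inserting these bounds in (\ref{SR}), whose last term is $\lambda_1$, gives the third statement. \qed

Thus, for $|p|\ge1$, the value $\frac12\left(1+\frac{p+q}{1+p^2}\right)$ calculated in \cite{PK} for $\ket{0,L}$ is the global minimum at concurrence $2|p|/(1+p^2)$.

\section{The Range $p+q<2$}

Let $u(C)$ be the infimum of $\Delta X\Delta P$ over pure states with concurrence $C$. Theorem \ref{main} gives $u=G$ for $p+q\ge2$.

\begin{theorem}\label{below}
Let $0<p+q<2$, and put $\delta=\sqrt{1-C^2}$.
\begin{enumerate}
\item If $2\delta>p+q$, then
\begin{equation}
u(C)\le G(C)-\frac{(2\delta-p-q)^2}{16}. \label{violation}
\end{equation}
Hence the bound $\Delta X\Delta P\ge G(C)$ holds in all states if and only if $p+q\ge2$.
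\item If $r\le1$, then $u(C)=0$ for every $C$.
\item If $r>1$, then $\inf_Cu(C)>0$.
\end{enumerate}
\end{theorem}

\Proof 1. Take the bosonic Schmidt vectors
$$\psi_0=\sqrt{1-x}\,\ket0+\sqrt x\,\ket1,\qquad\psi_1=-\sqrt x\,\ket0+\sqrt{1-x}\,\ket1,$$
with weights (\ref{schmidt}). Then
$$\av{a^\dagger a+aa^\dagger}=1+(p+q)(\lambda_1+\delta x),\qquad|\av a|^2=\delta^2x(1-x).$$
Therefore
$$2\Delta X\Delta P\le(\Delta X)^2+(\Delta P)^2=2G(C)+\delta x\,(p+q-2\delta+2\delta x).$$
The choice $x=(2\delta-p-q)/(4\delta)$ gives (\ref{violation}).

2. The sequence $[n]$ is bounded, so $X$ and $P$ are bounded self-adjoint operators. Cover the spectrum of $X$ by finitely many intervals of length $\varepsilon$. One of the corresponding spectral subspaces is infinite dimensional. Choosing both Schmidt vectors in it gives $\Delta X\Delta P\le\varepsilon\|P\|$.

3. Let $p=r>1$, so that $[n+1]/[n]\to p$. By concavity, it suffices to bound $U$ from below on pure bosonic states. Suppose that $U\to0$ along a sequence of such states.

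There are constants $c,c'>0$ with $d_n\ge c([n]+[n+1])-c'$. Since $U\ge\frac12\av D$, the sequence is bounded in ${\cal D}$. The smaller eigenvalue of $\sigma$ tends to zero. The unitary operators $e^{i\theta N}$ rotate $\sigma$ and preserve the norm of ${\cal D}$, so we may assume that $\Delta X\to0$.

As $[n]\to\infty$, a subsequence converges in Fock space to a unit vector $\sum_nc_n\ket n\in{\cal D}$. Along a further subsequence, $\sqrt2\av X$ converges to some $\xi$. Passing to the limit in each component gives
$$\sqrt{[n+1]}\,c_{n+1}+\sqrt{[n]}\,c_{n-1}=\xi c_n,\qquad n\ge1.$$
The sequence $v_n=\sqrt{[n]}\,c_n$ is bounded, and for $n\ge2$ it satisfies
$$\sqrt{\frac{[n]}{[n-1]}}\;|v_{n-1}|\le|v_{n+1}|+\frac{|\xi|}{\sqrt{[n]}}\,|v_n|.$$
The coefficient on the left tends to $\sqrt p>1$, and the last coefficient tends to zero. Taking suprema over all sufficiently large $n$ shows that $v_n$ vanishes from some index on. The recurrence, read backwards, then gives $c_n=0$ for all $n$, which is a contradiction. \qed

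For the non-symmetric oscillator with $q>1$, positive minimal uncertainties were found by Kempf \cite{Ke}. The third statement shows that a positive minimal product also exists in the nonconvex range.

\Example For the Golden oscillator, $p=\varphi$ and $q=-1/\varphi$, we have $p+q=1$, and (\ref{violation}) gives $u(0)\le7/16$. In fact $u(C)<G(C)$ for every $C$, including $C=1$.

To see this, take $b=a-z$ with $z$ real, and put $y=4z^2$. The compression of $b^\dagger b+bb^\dagger-y/2$ to the span of $\ket0,\dots,\ket3$ is tridiagonal. Its diagonal entries are $1,2,3,5$, and its squared off-diagonal entries are $y,y,2y$. The characteristic polynomial is
$$(t-2)(t-3)\left((t-1)(t-5)-4y\right)+2y^2.$$
After adding back $y/2$, the two lowest eigenvalues are
$$e_0=1-\frac y2+\frac{y^2}2+O(y^3),\qquad e_1=2+\frac y2-\frac{2y^2}3+O(y^3).$$
For small $y>0$ we have $e_0<1$ and $e_0+e_1=3-y^2/6+O(y^3)<3$. Using the corresponding eigenvectors as Schmidt vectors gives
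$$2u(C)\le\delta e_0+\lambda_1(e_0+e_1)<\delta+3\lambda_1=2G(C).$$
So $k=1$ is the only member of the Fibonacci divisor hierarchy for which the formula $u=G$ fails.

\section{Conclusions}

For every deformed oscillator with a convex structure function, the least uncertainty at a given spectrum is reached by filling the Fock levels in order of decreasing probability. For the $pq$-deformed supersymmetric oscillator with $p+q\ge2$, this gives the exact minimal uncertainty at every concurrence. For nontrivial deformations it also gives all pure minimizers, and it identifies which reference states of \cite{PK} are extremal. For $r\le1$ and $(p,q)\ne(1,1)$, entanglement imposes no positive lower bound. In the remaining region, $r>1$ and $p+q<2$, we have shown that the infimum is positive and lies below $G(C)$ for small $C$, but we have not determined its exact value.

\end{document}
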